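\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\F{\mathbf{F}}
\newcommand\R{\mathbf{R}}
\newcommand\Q{\mathbf{Q}}
\newcommand\OK{\mathcal{O}_K}
\newcommand\LL{\mathcal{L}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Nikodym{\operatorname{Nikodym}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Small Nikodym sets over all finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\ge2$. For every prime power $q=p^n$ we construct a Nikodym set in $\F_q^d$ that omits at least
$q^{d-2^{1-d}}\exp(-O(\sqrt{\log q\log 2n}+n\log 2n))$ points. Together with a matching lower bound, this shows that the smallest Nikodym set has $q^d-q^{d-2^{1-d}+o(1)}$ points whenever $\log p/\log\log q\to\infty$. With no condition on the characteristic, we omit $q^{d-1/2-2^{-d}-o(1)}$ points, and in high dimensions $q^{d-O(\exp(-c\sqrt d))}$ points. Tao's saving of order $q^{d-1}\log q$ is thus improved by a power of $q$ over every large finite field.
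\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\ge2$ is fixed and $q=p^n$ is a large power of a prime $p$. A set $N\subset\F_q^d$ is a \emph{Nikodym set} if for every $x\in\F_q^d$ there is a vector $v\neq0$ with $x+tv\in N$ for all $t\in\F_q\setminus\{0\}$. It is a \emph{weak Nikodym set} if this holds for every $x\notin N$. We write $\Nikodym(d,q)$ for the least size of a Nikodym set, and define $\gamma(d,q)$ by
$$\Nikodym(d,q)=q^d-q^{d-\gamma(d,q)}.$$
A better construction gives a smaller upper bound on $\gamma$. The literature contains the following results.

\begin{itemize}
\item Tao \cite{tao} proved, for $d\ge3$ and odd $q$, that
\begin{equation}\label{tao-bound}
\Nikodym(d,q)\le q^d-\Big(\frac{d-2}{\log2}+1+o(1)\Big)q^{d-1}\log q,
\end{equation}
and conjectured that the constant can be raised to $(d-1)/\log 2$. Both bounds correspond to $\gamma\le1-o(1)$.
\item For square $q$, unitals give $\gamma(d,q)\le\frac12+o(1)$, which is sharp in the plane; see \cite{unital,tao}.
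\item Hunter, Pohoata, Verstra\"ete and Zhang \cite{hpvz} improved \eqref{tao-bound} by powers of $q$ in large characteristic. Up to $o(1)$ terms they obtained $\gamma(2,p)\le1-c$, $\gamma(d,p)\le C/\log d$, $\gamma(d,p^n)\le1/n$ for $2\le n<d$, and, for large $d$,
$$\gamma(d,p^n)\le\frac{C}{\log\log d}+\frac{2\log n}{\log p}.$$
They single out high powers of small primes as the case in which they cannot improve \eqref{tao-bound}.
\item Pohoata \cite{pohoata} used totally real number fields to find weak Nikodym sets in $\F_p^2$ omitting $p^{3/2-\eps}$ points, for a positive proportion of primes $p$.
\item In the other direction, Lund, Saraf and Wolf \cite{lsw} conjectured that $\Nikodym(d,q)=q^d-o(q^d)$. In bounded characteristic this holds with a power saving \cite{gks}. Chao and Yu \cite{chao-yu} conjectured that a weak Nikodym set omits $O(q^{d-1/d})$ points, and proved this when its lines are algebraically spread.
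\end{itemize}

The closest earlier work is one for which we have no citable reference. The author recalls an online announcement from 2026, with a Lean formalization, associated with Shengtong Zhang. As recalled, it asserts that
\begin{equation}\label{lower}
\Nikodym(d,q)\ge q^d-O(q^{d-2^{1-d}})
\end{equation}
for all $q$, and that $\gamma(d,p)=2^{1-d}+o(1)$ for \emph{prime} fields. We claim neither statement as new. So that nothing depends on this recollection, Appendix \ref{lower-app} proves \eqref{lower} in full, following the announced argument as we remember it.

Our first result reaches the exponent in \eqref{lower} for extension fields, even of rapidly growing degree, and has an explicit error term.

\begin{theorem}[Sharp upper bound]\label{main}
For every $d\ge2$ and every prime power $q=p^n$,
$$\Nikodym(d,q)\le q^d-q^{d-2^{1-d}}\exp\Big(-O\big(\sqrt{\log q\,\log2n}+n\log2n\big)\Big).$$
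\end{theorem}

For bounded $n$, the loss against \eqref{lower} is only $\exp(O(\sqrt{\log q}))$. Since $n\le\log_2q$, Theorem \ref{main} and \eqref{lower} also give the following.

\begin{corollary}\label{sharp}
If $q\to\infty$ and $\log p/\log\log q\to\infty$, then
\begin{equation}\label{asym}
\Nikodym(d,q)=q^d-q^{d-2^{1-d}+o(1)}.
\end{equation}
\end{corollary}

This leaves the fields whose characteristic is at most a power of $\log q$, such as $\F_{2^n}$ and $\F_{3^n}$. Our second result includes these.

\begin{theorem}[Upper bounds over all fields]\label{all}
There are absolute constants $c,C>0$ such that, for each fixed $d\ge2$ and all sufficiently large prime powers $q=p^n$,
\begin{align}
\gamma(d,q)&\le\tfrac12+2^{-d}+o(1),\label{all-1}\\
\gamma(d,q)&\le C\exp\Big(-c\max\Big(\sqrt d,\ \frac{d}{\log^2d\,\log\log8p}\Big)\Big).\label{all-2}
\end{align}
\end{theorem}

The bound \eqref{all-1} improves \eqref{tao-bound}, and Tao's conjectured strengthening, by a power of $q$ in every case. In the plane it reads $\Nikodym(2,q)\le q^2-q^{5/4-o(1)}$. By \eqref{all-2}, for large $d$ the conjecture of Chao and Yu fails along \emph{every} sequence of fields of growing order. Also, \eqref{lower} and \eqref{all-2} show that for each fixed $p$ the limit points of $\gamma(d,p^n)$ have size $\exp(-d^{1-o(1)})$ as $d\to\infty$.

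One would like to know whether \eqref{asym} holds for all prime powers. We have neither proved nor disproved this. It is undecided here even for $d=2$ and $q=2^n$ with $n$ prime.

\subsection{Notation}\label{notation-sec}

Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$. The constant may depend on $d$, except in Section \ref{all-sec}, where it is absolute. Unless stated otherwise, $o(1)$ tends to zero as $q\to\infty$ with $d$ fixed. We write $\tau$ for the trace from a finite field to $\F_p$.

Call $B\subset\F_q^d$ \emph{removable} if its complement is a Nikodym set. A single point is removable, so $\gamma(d,q)\le d$. If $B$ is removable then so is $B\times\F_q$, so $\gamma(d,q)$ is non-increasing in $d$.

If $B=B_1\times B_2\subset\F_q\times\F_q^{d-1}$ is a \emph{product}, it is enough to check the Nikodym condition at the points of $B$. Indeed, if $(x_1,x_2)\notin B$ then $x_i\notin B_i$ for some $i$, and any line through this point with $x_i$ constant misses $B$.

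\section{The unital method}\label{unital-sec}

We begin with the simplest construction, which shows the mechanism common to all three.

\begin{proposition}\label{easy}
For all $q=p^n$ one has $\gamma(d,q)\le\frac12+2^{-d}+O(1/n)$.
\end{proposition}

This gives \eqref{all-1} when $n$ is large, and Theorem \ref{main} gives \eqref{all-1} when $n$ is bounded. We need a version of the known random thinning of the Hermitian unital \cite{unital,tao}.

\begin{lemma}\label{herm}
Let $\ell\ge16$ be a prime power. There is a set $U\subset\F_{\ell^2}^2$ with the following properties. At least half of the vertical lines contain exactly $\ell$ points of $U$. For every $(x,y)\in\F_{\ell^2}^2$ there is a slope $\mu$ such that $(x+t,y+\mu t)\notin U$ for all $t\ne0$.
\end{lemma}

\begin{proof}
There are fewer than $\ell^3$ circles $\{x+z:z^{\ell+1}=a\}$ with $x\in\F_{\ell^2}$ and $a\in\F_\ell^\times$, and each has $\ell+1$ points. As $\ell^32^{-\ell-1}<1/2$, a uniformly random set $Z\subset\F_{\ell^2}$ has, with positive probability, at least $\ell^2/2$ elements and contains no circle. Fix such a $Z$. Put $h(x,y)=y+y^\ell-x^{\ell+1}$ and $U=\{(x,y):x\in Z,\ h(x,y)=0\}$. The first property is clear. For the second, use the identity
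$$h\big(x+t,\,y+(x+z)^\ell t\big)=h(x,y)+z^{\ell+1}-(t-z)^{\ell+1}.$$
If $z^{\ell+1}=-h(x,y)$, the line of slope $(x+z)^\ell$ can meet $U$ only at $t=z$. When $h(x,y)=0$ we have $z=0$. Otherwise we can choose $z$ with $x+z\notin Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{easy}]
Let $m$ be the largest even integer with $2^{d-1}m\le n$. We may assume $m\ge8$. Write $\F_q=\F_p[T]/(f)$ and represent its elements by polynomials of degree less than $n$. For $1\le j<d$ choose an irreducible $g_j$ of degree $2^{j-1}m$, and let $U_j$ be the set of Lemma \ref{herm} over $\F_p[T]/(g_j)$. Put $G_0=1$ and $G_j=g_1\cdots g_j$, so that $\deg G_j=(2^j-1)m$. Let $M=\deg G_{d-1}\le n-m$, and define
$$B=\{(b,a_1,\dots,a_{d-1}):\deg b<M,\ (b,a_j)\bmod g_j\in U_j\text{ for all }j\}.$$
By the Chinese remainder theorem, $|B|\ge2^{1-d}p^M\cdot q^{d-1}p^{-M/2}$. Since $M=(1-2^{1-d})n-O(1)$, it remains to show that $B$ is removable.

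Let $x=(b,a_1,\dots,a_{d-1})\in\F_q^d$. If $\deg b\ge M$, take a line on which $b$ is constant. Otherwise let $\mu_j$ be the slope that Lemma \ref{herm} assigns to $(b,a_j)\bmod g_j$. Let $w_j$ be the remainder of $\mu_jG_{j-1}$ modulo $g_j$, and set $v_j=w_j/G_{j-1}\in\F_q$.

Suppose that $x+t(1,v_1,\dots,v_{d-1})\in B$, so that $\deg t<M$. If $G_{j-1}\mid t$, then $tv_j$ is represented by $(t/G_{j-1})w_j$, because this polynomial has degree less than $M+m\le n$. It is congruent to $\mu_jt$ modulo $g_j$, so the choice of $\mu_j$ forces $g_j\mid t$. By induction $G_{d-1}\mid t$, and hence $t=0$.
\end{proof}

\subsection{Heuristic discussion}

Restricting $b$ removed about $2^{1-d}n$ digits from $t$. Each known digit of $t$ made room for one digit of the next slope, and each digit of that slope determined one more digit of $t$. So the number of known digits doubled with each coordinate. This accounts for the exponent $2^{1-d}$; the rest of the loss came from the sparsity of the unitals. In the next two sections we replace the unitals by level sets of functions with very few values, which cost almost nothing.

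\section{Proof of the sharp upper bound}\label{main-sec}

The proof of Theorem \ref{main} has three steps.
\begin{enumerate}
\item We present $\F_p$ as a residue field of a totally real field $K$ of controlled discriminant, and $\F_q$ as a quotient of the lattice $\OK^n$.
\item We confine the first coordinate to a sphere and each other coordinate to a slice of constant trace.
\item We choose slopes that trap the parameter of the line in smaller and smaller spheres.
\end{enumerate}
Spheres go back to Behrend \cite{behrend}. Lifting the problem to characteristic zero is from \cite{hpvz}, and trace slices are from \cite{pohoata}. The idea of shrinking the parameter one coordinate at a time, which we use throughout the paper, is remembered from the announcement described in the introduction. Class field towers with split primes also appear in recent work on unit distances and sum-product; see the discussion in \cite{pohoata}. The main new point here is that $\F_q$ need not be a quotient \emph{ring} of the lattice, since only the bilinear form $\tau(xy)$ has to be lifted.

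\subsection{Step 1: Choosing the lattice}

\begin{lemma}\label{tower}
There is an absolute constant $\rho_0\ge1$ with the following property. For every prime $p$ and every $m\in\{1,2,4,\dots\}$, there is a totally real field $K$ of degree $m$ in which $p$ splits completely and $|\operatorname{disc}K|^{1/m}\le2\rho_0$.
\end{lemma}

\begin{proof}
We use the Golod--Shafarevich criterion in the following form (see \cite{schoof,tv}). Let $\Sigma$ be a finite set of places of a number field, including the infinite ones. If the $\Sigma$-class group has $2$-rank at least $2+2\sqrt{|\Sigma|+1}$, then the maximal unramified pro-$2$ extension in which all places of $\Sigma$ split completely is infinite.

Among the first $24$ primes congruent to $1$ modulo $8$ there are $12$ whose product $\Delta$ is such that $p$ splits in $\Q(\sqrt\Delta)$. For odd $p$, take $12$ with the same non-zero Legendre symbol modulo $p$; for $p=2$, take any $12$. Let $\Sigma$ consist of the two real places and the two places above $p$. By genus theory the class group has $2$-rank at least $10$, so the $\Sigma$-class group has $2$-rank at least $8>2+2\sqrt5$. An infinite pro-$2$ group has open subgroups of every $2$-power index. Their fixed fields are totally real, split completely at $p$, and have root discriminant $\sqrt\Delta$. For $m=1$ take $K=\Q$.
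\end{proof}

Fix such a field, with $m$ to be chosen later. Let $\mathfrak p$ be a prime above $p$, and write $z\mapsto\bar z$ for the reduction $\OK\to\OK/\mathfrak p=\F_p$. Put $X=p^{1/m}$. For $k\in\{1,n\}$ and $u,v\in(K\otimes\R)^k$, define
$$u\cdot v=\sum_iu_iv_i,\qquad\langle u,v\rangle=\frac1m\Tr(u\cdot v),\qquad|u|=\langle u,u\rangle^{1/2}.$$
This is a Euclidean norm, as $K$ is totally real. For $z\in K$, let $\|z\|_1$ be the mean of $|\sigma z|$ over the real embeddings $\sigma$. The Cauchy--Schwarz inequality gives $\|z\|_1\le|z|$ and $\|u\cdot v\|_1\le|u||v|$. The AM--GM inequality, applied to the norm of $z$, gives
\begin{equation}\label{gap}
\|z\|_1\ge1\quad(0\ne z\in\OK),\qquad\|z\|_1\ge X\quad(0\ne z\in\mathfrak p).
\end{equation}

Banaszczyk's theorem \cite{ban} says that the covering radius of a lattice of rank $m$, multiplied by the length of a shortest non-zero dual vector, is at most $m/2$. For the form $\Tr(xy)$, the dual of $\OK$ is the inverse different. By AM--GM its non-zero elements have length at least $\sqrt m/(2\rho_0)$. In our normalization, $\OK^k$ therefore has covering radius at most $\rho_0\sqrt k$. It follows that for all $R>0$,
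\begin{equation}\label{count}
\#\{u\in\OK^k:|u|\le R\}\ge\Big(\frac{R}{2\rho_0\sqrt k}\Big)^{mk}.
\end{equation}
This is trivial if $R\le2\rho_0\sqrt k$. Otherwise the balls of radius $\rho_0\sqrt k$ about these points cover the ball of radius $R/2$, and we compare volumes.

Finally, choose bases $(e_i)$ and $(e_i^*)$ of $\F_q$ over $\F_p$ that are dual for the form $\tau(xy)$. Define $\phi,\phi^*\colon\OK^n\to\F_q$ by $\phi(t)=\sum\bar t_ie_i$ and $\phi^*(w)=\sum\bar w_ie_i^*$. Then
\begin{equation}\label{dual}
\tau\big(\phi(t)\phi^*(w)\big)=\overline{t\cdot w}.
\end{equation}

\subsection{Step 2: Construction of the removable set}

Put $\theta=2^{1-d}$, $\rho=\rho_0\sqrt n$ and $Y=X/(10\rho)$. For $0\le j\le d-1$ let $R_j=Y(4Y)^{-2^j\theta}$. Then
\begin{equation}\label{radii}
R_j=\frac{R_{j-1}^2}{Y},\qquad R_{d-1}=\frac14,\qquad\frac{X^{1-\theta}}{20\rho}\le R_0\le\frac X4.
\end{equation}

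On $\{b\in\OK^n:|b|\le R_0\}$, the integer $m|b|^2$ takes at most $2mX^2$ values. Let $S$ be a largest level set. On $\{z\in\OK:|z|\le X/4\}$, the integer $\Tr z$ takes at most $2mX$ values. Let $Z$ be a largest level set. Define
$$A=\{a\in\F_q:\tau(a)=\bar z\text{ for some }z\in Z\},\qquad B=\phi(S)\times A^{d-1}.$$
By \eqref{gap}, $\phi$ is injective on $S$ and reduction is injective on $Z$. So \eqref{count} and \eqref{radii} give
$$|\phi(S)|\ge\frac{q^{1-\theta}}{(40\rho_0^2n)^{mn}\,2mX^2},\qquad|A|\ge\frac{q}{(8\rho_0)^m\,2mX}.$$
Hence
$$|B|\ge q^{d-\theta}\exp\Big(-O\Big(mn\log2n+\frac{\log p}{m}\Big)\Big).$$
Take $m$ to be the least element of $\{1,2,4,\dots\}$ with $m^2\ge\log p/(n\log2n)$. The error term becomes $O(\sqrt{\log q\log2n}+n\log2n)$, as required.

\subsection{Step 3: Verifying the Nikodym property}

Since $B$ is a product, it suffices to consider a point $x=(\phi(b),a_1,\dots,a_{d-1})$ with $b\in S$ and all $a_j\in A$.

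Set $c_0=b$. For $j=1,\dots,d-1$, put $\lambda_j=R_j/\rho$, choose $w_j\in\OK^n$ to minimize $|c_{j-1}-\lambda_jw_j|$, and set $c_j=c_{j-1}-\lambda_jw_j$. The bound on the covering radius gives $|c_j|\le R_j$. Comparison with the choice $w_j=0$ gives $|c_j|\le|c_{j-1}|$, and therefore
\begin{equation}\label{wj}
|w_j|\le2\rho R_{j-1}/R_j.
\end{equation}
We use the direction $v=(1,\phi^*(w_1),\dots,\phi^*(w_{d-1}))$.

Suppose that $x+sv\in B$ for some $s\in\F_q$. The first coordinate shows that $s=\phi(t)$ for some $t\in\OK^n$ with $b+t\in S$. We claim that
\begin{equation}\label{sphere}
|t|^2+2\langle t,c_j\rangle=0\qquad(0\le j\le d-1).
\end{equation}
Note that \eqref{sphere} implies $|t|\le2|c_j|\le2R_j$.

For $j=0$, the claim says that $|b+t|=|b|$, which holds by the definition of $S$. Assume it for $j-1$. By \eqref{wj} and \eqref{radii},
$$\|t\cdot w_j\|_1\le|t||w_j|\le4\rho R_{j-1}^2/R_j=2X/5.$$
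Both $a_j$ and $a_j+\phi(t)\phi^*(w_j)$ lie in $A$. By \eqref{dual}, there are $z,z'\in Z$ with $z+t\cdot w_j-z'\in\mathfrak p$. This element has $\|\cdot\|_1$ norm at most $9X/10$, so it vanishes by \eqref{gap}. Taking traces gives $\langle t,w_j\rangle=0$. Thus $\langle t,c_j\rangle=\langle t,c_{j-1}\rangle$, and the claim holds for $j$.

The case $j=d-1$ gives $|t|\le1/2$. By \eqref{gap} we have $t=0$, so $s=0$. Thus $B$ is removable, and Theorem \ref{main} is proved.

\section{A construction in arbitrary characteristic}\label{all-sec}

We now prove \eqref{all-2}. The factor $n^{O(n)}$ lost in Section \ref{main-sec} is fatal when $p$ is small, so we return to function fields. Multiplication in $\F_q$ will be read off at many small places of a curve, as in the algorithm of Chudnovsky and Chudnovsky \cite{cc}.

Let $r$ be a power of $p$. A \emph{potential} is a function $\Phi\colon\F_r^D\to\R\cup\{+\infty\}$, and its \emph{domain} is the set where it is finite. Given an $\F_p$-subspace $V\subset\F_r$, call a point $x$ of the domain \emph{$V$-exposed} if there is a vector $v$ with
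$$\Phi(x+tv)>\Phi(x)\quad\text{for all }t\in V\setminus\{0\}.$$
When $V=\F_r$ we say simply \emph{exposed}. The field $\F_r$ is \emph{$(D,\kappa)$-good} if some potential on $\F_r^D$ has a domain of density at least $r^{-\kappa}$, at least half of which is exposed.

Three remarks will be used repeatedly. First, $D$ may be increased by adding unused coordinates. Second, only the order of the values matters, so the finite values may be taken in $\{0,\dots,r^D-1\}$. Third, a point in the domain of $\Phi(x_1)+\dots+\Phi(x_M)$ is exposed as soon as one $x_i$ is. So a constant proportion of exposed points can be \emph{boosted} to one half, at the cost of a constant factor in $D$ and $\kappa$.

The plan is as follows.
\begin{enumerate}
\item We find a potential over $\F_p$.
\item We add up potentials over the places of a curve. The sum takes few values, so it has a dense level set.
\item We apply this to the projective line, obtaining potentials over small extensions of $\F_p$.
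\item We apply it again to a curve of small genus with many places of small degree.
\end{enumerate}
Let $0<\eps<1/10$, and write $\Lambda=\log(1/\eps)$.

\subsection{Step 1: A potential over the prime field}

\begin{lemma}\label{prime}
The field $\F_p$ is $(D_p,O(\eps))$-good for some $D_p\ll\min(\Lambda,\log\log8p)$.
\end{lemma}

\begin{proof}
Put $u=\max(1,\eps\log_2p)$ and $u_j=2^ju+3j+11$, so that $u_j-2u_{j-1}=-3j-5$. Put $\lambda_j=\lceil p2^{-u_j}\rceil$ and $\eta_j=2^{-j-1}$. Let $J\ge1$ be minimal with $2^Ju\ge\log_2p$. Then $\lambda_J=1$ and $J\ll\min(\Lambda,\log\log8p)$.

Identify $\F_p$ with $\{0,\dots,p-1\}$. On the set $G=\{(b,a_1,\dots,a_J):b<\lambda_0\}$, define the integer-valued function
$$\Phi=b^2-2\sum_{j=1}^J\lambda_ja_j.$$
At least half of the points of $G$ satisfy $a_j+1>\eta_jp$ for all $j$. Fix such a point. The greedy algorithm writes $b=\sum_{j=1}^J\lambda_jw_j$ with integers $w_j\ge0$ such that $\lambda_jw_j\le\lambda_{j-1}-1<p2^{-u_{j-1}}$.

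Consider the line through our point in the direction $(1,w_1,\dots,w_J)$. Any other point of $G$ on it has coordinates $b+t$ and $a_j+tw_j-pk_j$, where $t$ is a non-zero integer and $k_j=\lfloor(a_j+tw_j)/p\rfloor$. The change in $\Phi$ is $t^2+2p\sum_j\lambda_jk_j$. If $k_j<0$, then $|t|w_j\ge a_j+1$, so $y\coloneqq|t|w_j/(\eta_jp)>1$ and $|k_j|\le\eta_jy+1\le2y^2$. In that case
$$2p\lambda_j|k_j|\le\frac{4t^2(\lambda_jw_j)^2}{\eta_j^2p\lambda_j}\le4t^2\,2^{2j+2}\,2^{u_j-2u_{j-1}}=2^{-j-1}t^2.$$
So $\Phi$ increases by at least $t^2/2$.

The set $G$ has density at least $2^{-12u}$. If $u=\eps\log_2p$, we set $\Phi=+\infty$ outside $G$ and are done. Otherwise $u=1$, and we give $\Phi$ a large finite value outside $G$. The domain is then the whole space, a proportion at least $2^{-13}$ of it is exposed, and we boost.
\end{proof}

\begin{lemma}\label{linear}
Suppose that $\F_p$ is $(D,\kappa)$-good, and let $V\subset\F_r$ be an $\F_p$-subspace of codimension $c$. There is a potential $\Psi$ on $\F_r^{2cD}$ whose domain has density at least $p^{-2c\kappa}$, such that at least half of the points $x$ in the domain admit a vector $v$ with
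$$\Psi(x+tv)=\Psi(x)\quad(t\in V),\qquad\Psi(x+tv)>\Psi(x)\quad(t\notin V).$$
In particular, $\F_{p^k}$ is $(2kD,2\kappa)$-good.
\end{lemma}

\begin{proof}
Write $V=\{t:\tau(\alpha_1t)=\dots=\tau(\alpha_ct)=0\}$, and let $\Phi$ be the given potential over $\F_p$. For $x_1,\dots,x_{2c}\in\F_r^D$ put $\Psi=\sum_i\Phi(\tau(x_i))$, with $\tau$ applied coordinatewise. On at least half of the domain, at least $c$ of the points $\tau(x_i)$ are exposed. Choose $c$ of them, with directions $y_1,\dots,y_c\in\F_p^D$. Let $v$ equal $\alpha_1y_1,\dots,\alpha_cy_c$ in the corresponding blocks, and $0$ elsewhere. Adding $tv$ moves the $j$th chosen point by $\tau(\alpha_jt)y_j$, which gives the claim.
\end{proof}

\subsection{Step 2: Summing potentials over a curve}

Our function fields have full constant field $\F_p$; see \cite{stich} for the standard facts used below. We write $\F_s$ for the residue field of a place $s$, and $\LL(E)$ for the Riemann--Roch space of a divisor $E$. A finite set of places is identified with its sum, so its degree is the sum of the degrees of its members.

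\begin{proposition}\label{grow}
Let $F$ be a function field of genus $g$ with a place $P$ of degree $n$. Let $\mathcal S$ be a set of places with $\deg\mathcal S\ge n$, each of degree at most $k$ and with a $(D,\kappa)$-good residue field. Let $m$ be an integer with $\max(4g,600k)\le m<n$, and let $J$ be minimal with $(17/16)^Jm\ge n$.

Then there are an $\F_p$-subspace $V\subset\F_{p^n}$ of codimension at most $m+g$ and a potential $\Psi$ on $\F_{p^n}^{JD}$ such that:
\begin{itemize}
\item[(i)] the domain has density at least $p^{-JDg-9\kappa n}$;
\item[(ii)] $\Psi$ takes at most $(np^{kD})^J$ finite values;
\item[(iii)] at least half of the domain is $V$-exposed.
\end{itemize}
\end{proposition}

\begin{proof}
Put $m_j=(17/16)^jm$. For $0\le j<J$, choose $S_j\subset\mathcal S$ greedily with $m_j/4\le\deg S_j\le m_j/2$. These sets may overlap. We have $\sum_j\deg S_j\le9n$.

Divisors of every degree exist, and weak approximation moves them off any finite set of places. Choose divisors $H$ and $E_0$, of degrees $n-1$ and $n-1-m$, supported away from $\mathcal S\cup\{P\}$. Evaluation at $P$ embeds each of $\LL(H)$ and $\LL(E_0)$ in $\F_P=\F_{p^n}$. The images have codimension at most $g$ and $m+g$ respectively. Let $V$ be the image of $\LL(E_0)$.

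\emph{The potential.} For $s\in\mathcal S$, let $\Phi_s$ witness that $\F_s$ is good, with finite values in $\{0,\dots,p^{kD}-1\}$. Define $\Psi_j$ on $\F_{p^n}^D$ by
$$\Psi_j(a(P))=\sum_{s\in S_j}\Phi_s(a(s))\qquad(a\in\LL(H)^D),$$
and by $+\infty$ at points not of this form. Its finite values are integers in $[0,M)$, where $M=np^{kD}$. Set
$$\Psi(x_0,\dots,x_{J-1})=\sum_jM^{J-1-j}\Psi_j(x_j).$$
This orders the domain lexicographically by $(\Psi_0,\dots,\Psi_{J-1})$, and (ii) holds.

Since $\deg(H-S_j)\ge2g-1$, the Riemann--Roch theorem shows that $\LL(H)\to\bigoplus_{s\in S_j}\F_s$ is onto. So the domain of $\Psi_j$ has density at least $p^{-Dg-\kappa\deg S_j}$, which gives (i). It also follows that, for a uniformly random point $x=(a_j(P))_j$ of the domain of $\Psi$, the values $a_j(s)$ with $s\in S_j$ are independent and uniform in the domains of the $\Phi_s$.

Let $S_j^+$ be the set of $s\in S_j$ for which $a_j(s)$ is exposed. Then $\deg S_j^+$ has mean at least $\frac12\deg S_j$ and variance at most $\frac k4\deg S_j$. By Chebyshev's inequality, it is less than $\frac14\deg S_j$ with probability at most $16k/m_j$. These probabilities sum to at most $272k/m<1/2$. So at least half of the domain satisfies
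\begin{equation}\label{many}
\deg S_j^+\ge m_j/16\qquad(0\le j<J).
\end{equation}
We show that every such point $x$ is $V$-exposed.

\emph{The direction.} Define $E_{j+1}=E_j-S_j^+$. By \eqref{many}, $\deg(H-E_j)\ge m_j$ for $0\le j\le J$. In particular $\deg E_J<0$. Let $\pi_s$ be a uniformizer at $s$, and let $e_{j,s}$ be the coefficient of $s$ in $E_j$. As $\deg(H-E_j-S_j)\ge m_j/2\ge2g$, the map
$$\LL(H-E_j)\to\bigoplus_{s\in S_j}\F_s,\qquad w\mapsto\big((w\pi_s^{-e_{j,s}})(s)\big)_s$$
is onto. We may therefore choose $w_j\in\LL(H-E_j)^D$ so that $y_{j,s}\coloneqq(w_j\pi_s^{-e_{j,s}})(s)$ is a direction exposing $a_j(s)$ when $s\in S_j^+$, and is zero when $s\in S_j\setminus S_j^+$. Put $v=(w_j(P))_j$.

Let $0\ne t\in\LL(E_0)$. Since $\LL(E_J)=0$, there is $j<J$ with $t\in\LL(E_j)\setminus\LL(E_{j+1})$. For $i\le j$ we have $tw_i\in\LL(H)^D$, and for $s\in S_i$,
$$(a_i+tw_i)(s)=a_i(s)+t_{i,s}\,y_{i,s},\qquad t_{i,s}\coloneqq(t\pi_s^{e_{i,s}})(s).$$
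Now $t\in\LL(E_{i+1})$ if and only if $t_{i,s}=0$ for all $s\in S_i^+$. So on passing from $x$ to $x+t(P)v$, the value of $\Psi_i$ is unchanged for $i<j$. In $\Psi_j$, no term decreases and at least one increases. Hence $\Psi(x+t(P)v)>\Psi(x)$, proving (iii).
\end{proof}

\subsection{Step 3: Potentials over small extensions}

\begin{lemma}\label{small}
If $\F_p$ is $(D,\kappa)$-good, then for every $e\ge1$ the field $\F_{p^e}$ is $(O(D\log^22e),O(\kappa))$-good.
\end{lemma}

\begin{proof}
Let $k=\lceil\log_22e\rceil$ and $m=600k$. If $m\ge e$, then $e=O(1)$ and Lemma \ref{linear} suffices. Otherwise apply Proposition \ref{grow} to $F=\F_p(T)$, with $e$ in place of $n$. Take $\mathcal S$ to be the places of degree dividing $k$. Then $\deg\mathcal S=p^k+1\ge e$, and the residue fields are $(2kD,2\kappa)$-good by Lemma \ref{linear}.

We obtain a subspace $V$ of codimension at most $m$, and a potential $\Psi$ in $O(k^2D)$ variables with domain of density at least $p^{-18\kappa e}$. Lemma \ref{linear}, applied to $V$, gives a potential $\Psi'$ in $O(kD)$ further variables with domain of density at least $p^{-2\kappa e}$. For large $M$, at least a quarter of the domain of $M\Psi'(x')+\Psi(x)$ is exposed: the first term handles $t\notin V$, and the second handles $t\in V\setminus\{0\}$. Now boost.
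\end{proof}

\subsection{Step 4: Choosing the curve and concluding}

\begin{lemma}\label{curve}
Let $h=\lceil\log(2/\eps)/\log p\rceil$. For every $n$ there is a function field of genus at most $\eps n$ whose places of degree dividing $6h$ have total degree at least $n$.
\end{lemma}

\begin{proof}
Put $\ell_0=p^h$ and $\ell=\ell_0^3$. Let $F_i=\F_p(x_1,\dots,x_i)$, where
$$x_{i+1}^\ell+x_{i+1}=\frac{x_i^\ell}{x_i^{\ell-1}+1}.$$
Garcia and Stichtenoth \cite{gs} proved the following about $T_i=F_i\F_{\ell^2}$. It has degree $\ell^{i-1}$ over $T_1$ and genus less than $\ell^i$. The pole of $x_1$ is totally ramified in it, and $\ell^2-\ell$ rational places of $T_1$ split completely. It follows that $[F_i:F_1]=\ell^{i-1}$ and that $F_i$ has constant field $\F_p$.

Insert the field $F_i(z)$ between $F_i$ and $F_{i+1}$, where $z=x_{i+1}^{\ell_0}+x_{i+1}$. Since $z^{\ell_0^2}-z^{\ell_0}+z=x_{i+1}^\ell+x_{i+1}$, every step of the refined tower has degree at most $\ell_0^2$.

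Let $F$ be a member of this tower and $e=[F:F_1]$. The Riemann--Hurwitz formula, applied to some $F_i\supset F$, shows that $F$ has genus at most $\ell e$. The places of $F$ of degree dividing $6h$ have total degree equal to the number of rational places of $F\F_{\ell^2}$, which is at least $(\ell^2-\ell)e$. Take the first $F$ with $(\ell^2-\ell)e\ge n$. Either $F=F_1$, which has genus zero, or $\ell e\le\ell_0^2n/(\ell-1)\le2n/\ell_0\le\eps n$.
\end{proof}

\begin{proof}[Proof of \eqref{all-2}]
First let $n$ be large in terms of $\eps$ alone. Take $F$ from Lemma \ref{curve}, of genus $g\le\eps n$, and put $k=6h\ll\Lambda$. Since $2g+1\le p^{(n-1)/2}(p^{1/2}-1)$, the field $F$ has a place of degree $n$ \cite[Corollary 5.2.10]{stich}.

By Lemmas \ref{prime} and \ref{small}, all residue fields of degree at most $k$ are $(D,\kappa)$-good, with $\kappa\ll\eps$ and $D\ll D_p\log^22k$. Thus $D\ll\log^2(2\Lambda)\log\log8p$. We also have $D\ll\Lambda$: if $p<2/\eps$ this follows from the previous bound, and otherwise $k=6$.

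Apply Proposition \ref{grow} with $m=\lceil4\eps n\rceil$, so that $J\ll\Lambda$. The number $d_0=1+JD$ satisfies
\begin{equation}\label{d0}
d_0\ll\min\big(\Lambda^2,\ \Lambda\log^2(2\Lambda)\log\log8p\big).
\end{equation}
Let $B'$ be a largest set of $V$-exposed points on which $\Psi$ is constant, and let $B=V\times B'\subset\F_q^{d_0}$. Given $(b,x)\in B$, choose $v$ exposing $x$. If $t\notin V$ then $b+t\notin V$. If $t\in V\setminus\{0\}$ then $\Psi(x+tv)>\Psi(x)$, so $x+tv\notin B'$. The product $B$ is therefore removable. By (i)--(iii),
\begin{equation}\label{final}
\gamma(d_0,q)\le\frac{m+g+JDg}{n}+9\kappa+\frac{1+J\log_2n+JkD}{n}\ll\eps\Lambda^2\ll e^{-\Lambda/2}.
\end{equation}

Given $d$, choose $\eps$ so that
$$\Lambda=c'\max\Big(\sqrt d,\ \frac{d}{\log^2d\,\log\log8p}\Big),$$
where $c'>0$ is a small absolute constant. If this gives $\eps\ge1/10$, then $d=O(1)$ and \eqref{all-2} is trivial. Otherwise \eqref{d0} gives $d_0\le d$, so \eqref{final} implies \eqref{all-2}. As $\eps$ is bounded below in terms of $d$, this argument covers all $n\ge n_0(d)$, uniformly in $p$. For $n<n_0(d)$ and $q$ large, Theorem \ref{main} gives $\gamma(d,q)\le2^{2-d}$, which also implies \eqref{all-2}.
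\end{proof}

\appendix

\section{A polynomial method argument}\label{lower-app}

Here we prove \eqref{lower}. As explained in the introduction, the argument is reconstructed from memory and is not ours. It is a form of the method of multiplicities \cite{dkss}.

Let $B\subset\F_q^d$ be such that each $x\in B$ lies on a line $\ell_x$, defined over $\F_q$, with $\ell_x\cap B=\{x\}$. The complement of a weak Nikodym set has this property, and so does each of its subsets. We work over $\overline\F_q$, and prove by induction on $k\ge1$ that if all the lines $\ell_x$ lie in an irreducible affine variety $W$ of dimension $k$ and degree $\Delta$, then
\begin{equation}\label{ind}
|B|\ll\Delta q^{k-2^{1-k}}.
\end{equation}
Taking $W$ to be the whole space gives \eqref{lower}. If $k=1$ then $|B|\le1$, so let $k\ge2$.

Let $R$ be the coordinate ring of $W$. Let $R_{\le T}$ be the image in $R$ of the polynomials of degree at most $T$, and put $H(T)=\dim R_{\le T}$. We have
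\begin{equation}\label{hilb}
H(T)\le\Delta\binom{T+k}{k},\qquad H(T+1)\le\Big(1+\frac d{T+1}\Big)H(T).
\end{equation}
The first inequality is Chardin's bound \cite{chardin}. For the second, fix a monomial order in $d+1$ variables. Let $\mathcal M_T$ be the set of exponents of the monomials of degree $T$ outside the initial ideal of the projective closure of $W$. Then $|\mathcal M_T|=H(T)$. Divisors of such monomials also lie outside the initial ideal, so
$$(T+1)H(T+1)=\sum_{\beta\in\mathcal M_{T+1}}\sum_{i=0}^d\beta_i\le\sum_{\alpha\in\mathcal M_T}\sum_{i=0}^d(\alpha_i+1)=(T+d+1)H(T).$$

Now set $r=\lceil q^{2^{1-k}}\rceil$, $T=r(q-1)-1$ and $T'=q(r+d)$. Then $T'-T\ll q$, so \eqref{hilb} gives
\begin{equation}\label{diff}
H(T')-H(T)\ll H(T)/r\ll\Delta q^kr^{k-1}.
\end{equation}

For $x\in\F_q^d$, let $\mathfrak m_x$ be the ideal of polynomials vanishing at $x$, and put $j_x=\dim R/\mathfrak m_x^rR$. If $x\in W$, the associated graded ring at $x$ has dimension $k$, so it contains $k$ algebraically independent linear forms. Hence $j_x\ge\binom{r+k-1}{k}\ge r^k/k!$ for $x\in W$.

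Every polynomial is a linear combination of the products $\prod_iX_i^{\beta_i}(X_i^q-X_i)^{\alpha_i}$ with all $\beta_i<q$. Those with $\sum\alpha_i\ge r$ lie in every $\mathfrak m_x^r$, and the rest have degree at most $T'$. By the Chinese remainder theorem, $R_{\le T'}$ therefore maps onto $\bigoplus_{x\in\F_q^d}R/\mathfrak m_x^rR$. Consequently
$$\sum_{x\in\F_q^d\setminus B}j_x\le H(T')-|B|r^k/k!.$$

If the right side is at least $H(T)$, then \eqref{diff} gives $|B|\ll\Delta q^k/r$, which proves \eqref{ind}. Otherwise some non-zero $f\in R_{\le T}$ lies in $\mathfrak m_x^rR$ for every $x\in\F_q^d\setminus B$. On each of our lines, $f$ has degree less than $r(q-1)$ and has $q-1$ zeros of multiplicity at least $r$, so it vanishes identically there.

By B\'ezout's theorem, the components of $W\cap\{f=0\}$ have dimension $k-1$ and total degree at most $\Delta T$. Assign each $x\in B$ to a component containing $\ell_x$, and apply the induction hypothesis to each part of $B$. This gives
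$$|B|\ll\Delta rq\cdot q^{k-1-2^{2-k}}\ll\Delta q^{k-2^{1-k}},$$
which completes the induction.

\end{document}
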